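# DIRECTED POLYMERS WITH RANDOM INTERACTION: CRITICAL POINTS AND EXPONENTS OF THE HIGHER MOMENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two $(d+1)$-dimensional directed polymers with a random contact interaction undergo a disorder induced transition for $d=1+\epsilon>1$. Perturbative renormalization assigns one critical point, and one exponent $\nu=1/2\epsilon$, to all moments of the partition function. We study the moments nonperturbatively at zero annealed coupling and prove that this holds only up to a finite order $n_c\sim1/(2\pi\epsilon)$. The critical disorder strength of the $n$th moment is $[1+O(\sqrt\epsilon)]\min\{\epsilon,1/(2\pi n)\}$, uniformly in $n$. Beyond $n_c$ every moment has its own critical point, with $\nu_n=\max\{1/(nd-2),1/2\}$. For an explicit regularization, the third moment shares the critical point of the second if and only if $d\le d_*\approx1.058$. At $d=1$ and weak disorder, the growth rate of the $n$th moment exceeds that of the second by the factor $\exp[2\pi n+O(\sqrt n)]$.

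## I. INTRODUCTION

The moments of a random partition function are often its most accessible characteristics. Whether they all become singular at the same temperature is a basic question about a disorder induced transition, because the answer determines how broad the distribution is near the transition.

Mukherji and Bhattacharjee [1] addressed this question for two directed polymers whose contact interaction varies randomly along the chains. They obtained the $\beta$ function of the second moment to all orders. It gives marginal relevance at $d=1$, as also found in Ref. [2], and a transition with $\nu=1/[2(d-1)]$ for $d>1$. Since further replicas generate no further interactions, they concluded that the third moment has the same transition temperature, and extended the argument to all moments.

The model is now usually called the disordered pinning model. Marginal relevance [3] and the irrelevance of weak disorder for $1<d<2$ [4] are theorems. At $d=1$, weak coupling limits have been constructed below [5] and inside [6] the critical window. These results do not locate the critical points of the higher moments. It is elementary that very high moments must become critical earlier than the second, since $n$ replicas held at contact gain an energy of order $n^2$ at a cost of order $n$. A critical moment order has also been discussed on hierarchical lattices [7]. To our knowledge, it has not been determined how many moments share the critical point, or what happens to the others.

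Few-body physics suggests a mechanism. Three particles can bind when each pair is only at threshold. This Efimov effect [8] occurs in a limited range of dimensions [9] and has a polymer analogue [10]. For planar bosons, binding energies exponential in the particle number were predicted by Rajeev and by Hammer and Son [11]. For the associated stochastic heat flow, Refs. [12] and [13] bound the logarithm of the $n$th moment by $e^{Cn^2}$ from above and $e^{cn}$ from below. The heuristic of Hammer and Son, mean field theory with a running coupling, guides our large $n$ analysis. Our replicas differ from those bosons in that they interact only when they visit the origin together.

The next section defines the model and gives the results and the plan of the paper.

## II. MODEL

Throughout, $1\le d<2$ and

$$\epsilon=d-1,\qquad \alpha=1-d/2=(1-\epsilon)/2 .$$

Our $\epsilon$ has the opposite sign to that of Ref. [1].

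Only the separation of the two polymers enters the interaction. To regularize the $\delta$ function, we describe the separation at contour length $t$ by an irreducible birth and death chain $X_t$ on $\{0,1,2,\dots\}$, started at the contact state $0$. Put

$$u(t)=P(X_t=0),\qquad U(s)=\int_0^\infty e^{-st}u(t)\,dt .$$

We assume that, for some cutoff $t_0\ge1$ and all $s,t>0$,

$$u(t)\ge(t+t_0)^{-d/2},\qquad U(s)\le\Gamma(\alpha)s^{-\alpha}.\tag{2.1}$$

These conditions give the $d$-dimensional reunion law $u(t)\sim t^{-d/2}$ (Sec. III). There are two examples to keep in mind.

- The *standard chain* jumps from $k$ to $k+1$ at rate $k+d/2$, and to $k-1$ at rate $k$. It discretizes the squared distance in $d$ dimensions. Its generating function is $E\,y^{X_t}=[1+t(1-y)]^{-d/2}$, so $u(t)=(1+t)^{-d/2}$ and $t_0=1$.
- For $d=1$, take the modulus of a simple random walk with jump rate $1/2\pi$. Here $U(s)=[s(s+1/\pi)]^{-1/2}$ and $u(t)=t^{-1/2}[1+O(1/t)]$.

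With a Brownian motion $W$ as the disorder, the partition function at length $N$ is

$$Z(N)=E\exp\Big[\sqrt g\int_0^N\mathbf 1_{X_t=0}\,dW_t-\frac g2\int_0^N\mathbf 1_{X_t=0}\,dt\Big].\tag{2.2}$$

This is the case $\bar v_0=0$ of Ref. [1], with $g$ in the role of $(4\pi)^{-d}v_0^2\Delta$. We write $\langle\cdot\rangle$ for the disorder average and define, for integers $n\ge2$,

$$\gamma_n(g)=\lim_{N\to\infty}\frac1N\ln\langle Z(N)^n\rangle,\qquad g_n=\sup\{g:\gamma_n(g)=0\}.$$

The transverse length scale of the $n$th moment is $\xi_n=\gamma_n^{-1/2}$, and $\nu_n$ is its exponent as $g\downarrow g_n$. We also put $\Theta=\sup_{s>0}sU(s)^2$ and $b_n=n(n-1)/2$.

We prove the following statements. In (A), (C) and (E), the constants $C$ and $O(\cdot)$ depend only on $t_0$.

**(A) Critical points.** For $1<d<2$ there is a finite $n_c\ge2$ such that

$$g_2=\dots=g_{n_c}>g_{n_c+1}>g_{n_c+2}>\cdots,\tag{2.3}$$

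and

$$2(n-1)\Theta\le 1/g_n\le 1/g_2+(2n+C\sqrt n)\,\Theta .\tag{2.4}$$

For small $\epsilon$,

$$\frac1{2\pi\epsilon}-\frac C{\sqrt\epsilon}\le n_c\le\frac1{2\pi\epsilon}+C\ln\frac1\epsilon ,\tag{2.5}$$

and, uniformly in $n\ge2$,

$$g_n=[1+O(\sqrt\epsilon)]\,\min\Big\{\epsilon,\frac1{2\pi n}\Big\}.\tag{2.6}$$

**(B) Third moment.** Let $d_*\approx1.058$ be the unique root in $(1,2)$ of

$$\Lambda(d)\equiv\frac{2(d-1)\,\Gamma(\frac12-\frac d4)^2}{\Gamma(\frac d2)\,\Gamma(2-d)}=1.\tag{2.7}$$

For $d>d_*$, every chain satisfying (2.1) has $g_3<g_2$. For $1<d\le d_*$, the standard chain has $g_3=g_2$. For $1<d<d_*$ it also has $\nu_3=1/2\epsilon$.

**(C) Length scales below $n_c$.** Let $0\le\epsilon\le1/4$ and $\epsilon(2\pi n+C\sqrt n)<1$. Then $g_n=g_2$. Define $A_n(g)$ for $g>g_2$ by

$$\gamma_n/\gamma_2=(1-\epsilon A_n)^{-1/\epsilon},$$

read as $e^{A_n}$ when $\epsilon=0$. Then

$$\limsup_{g\downarrow g_2}|A_n(g)-2\pi n|\le C\sqrt n .\tag{2.8}$$

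In particular $\nu_n=1/2\epsilon$ when $\epsilon>0$.

**(D) Length scales above $n_c$.** Let $1<d<2$ and $n>n_c$. As $g\downarrow g_n$, up to constants depending on $n$ and the chain,

$$g-g_n\asymp\begin{cases}\gamma_n^{\,nd/2-1},&nd<4,\\ \gamma_n\ln(1/\gamma_n),&nd=4,\\ \gamma_n,&nd>4.\end{cases}\tag{2.9}$$

Thus $\nu_n=\max\{1/(nd-2),1/2\}$, which is $1/2$ whenever $n\ge4$.

**(E) Weak disorder.** Let $d>1$ and $0<g<g_2$. The limit $Z_\infty=\lim Z(N)$ has a finite $n$th moment if $g<g_n$, and an infinite one if $g>g_n$. For small $\epsilon$, uniformly in $g$,

$$\sup\{p:\langle Z_\infty^p\rangle<\infty\}=\frac{1+O(\sqrt\epsilon)}{2\pi g}.\tag{2.10}$$

Section III recalls the second moment. Section IV reduces $\langle Z^n\rangle$ to an integral operator. Section V proves (B), and Sec. VI proves the other statements. Section VII is a summary. Three estimates used in Sec. VI are proved in the appendices.

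## III. $\langle Z\rangle$ AND $\langle Z^2\rangle$

The Gaussian average of (2.2) gives $\langle Z\rangle=1$ and, for $n$ independent replicas,

$$\langle Z(N)^n\rangle=E\exp\Big[g\int_0^NV(X^1_t,\dots,X^n_t)\,dt\Big],\qquad V(k)=\sum_{i<j}\mathbf 1_{k_i=k_j=0}.\tag{3.1}$$

Hence $\gamma_n$ is nondecreasing in $n$, and $g_n$ is nonincreasing.

Let $-h$ be the generator of $X$. It is self-adjoint for the reversible measure, which we normalize to give the state $0$ unit weight. Since $h$ is a Jacobi matrix, $\delta_0$ is a cyclic vector. We may therefore represent $h$ as multiplication by an "energy" $x$ on $L^2(\rho)$, and $\delta_0$ as the constant function $1$. Here $\rho$ is a probability measure, and

$$u(t)=\int e^{-tx}\rho(dx),\qquad U(s)=\int\frac{\rho(dx)}{s+x}.$$

From (2.1),

$$\Gamma(\alpha)s^{-\alpha}-t_0^\alpha/\alpha\le U(s)\le\Gamma(\alpha)s^{-\alpha}.\tag{3.2}$$

Karamata's Tauberian theorem and the monotone density theorem [14] then give

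$$u(t)\sim t^{-d/2},\qquad\rho[0,x]\sim\frac{x^{d/2}}{\Gamma(1+d/2)},\qquad-U'(s)\sim\alpha\Gamma(\alpha)s^{-\alpha-1}\tag{3.3}$$

as $t\to\infty$ and $x,s\to0$. We also have

$$\pi[1-C\epsilon\ln(1/\epsilon)]\le\Theta\le\Gamma(\alpha)^2 .\tag{3.4}$$

The lower bound, for small $\epsilon>0$, is (3.2) at $s=\epsilon^2$. The upper bound holds for all $d\in[1,2)$: use (2.1) for $s\le1$ and $U(s)\le1/s$ for $s\ge1$.

The two-replica loop is

$$G(s)=\int_0^\infty e^{-st}u(t)^2\,dt=\iint\frac{\rho(dx)\rho(dx')}{s+x+x'} .$$

By (3.3), $-G'(s)\sim\Gamma(1-\epsilon)s^{\epsilon-1}$. Thus, uniformly for $0<s<s'\to0$,

$$G(s)-G(s')\sim\Gamma(1-\epsilon)\int_s^{s'}y^{\epsilon-1}dy.\tag{3.5}$$

For $\epsilon>0$ put $D(s)=G(0)-G(s)$, so that $D(s)\sim\Gamma(1-\epsilon)s^\epsilon/\epsilon$. Using (2.1), an integration by parts and Jensen's inequality,

$$\epsilon D(s)\ge\int_0^\infty se^{-st}(t+t_0)^{-\epsilon}dt\ge(t_0+1/s)^{-\epsilon}\ge\frac{\min(s,1)^\epsilon}{(1+t_0)^\epsilon}.\tag{3.6}$$

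Moreover,

$$\frac{t_0^{-\epsilon}}\epsilon\le G(0)\le\int\Gamma(\alpha)x^{-\alpha}\rho(dx)=\int_0^\infty\frac{U(y)\,y^{-\alpha}}{\Gamma(1-\alpha)}\,dy\le\frac{\Gamma(\alpha)/\epsilon+1/\alpha}{\Gamma(1-\alpha)} .$$

So $G(0)=1/\epsilon+O(1)$ for small $\epsilon$.

The ladder sum, which is the case $n=2$ of (4.1) below, gives

$$g_2=1/G(0),\qquad G(\gamma_2)=1/g\quad(g>g_2).\tag{3.7}$$

This reproduces the results of Ref. [1]: $\nu_2=1/2\epsilon$ for $\epsilon>0$, while $g_2=0$ and $\ln\xi_2\sim1/2g$ at $d=1$.

## IV. EFFECTIVE HAMILTONIAN FOR $\langle Z^n\rangle$

### A. Growth rate

The replica hamiltonian is $H_0-gV$, with $H_0=\sum_ih_i$. We first check that $\gamma_n$ equals $\omega=\sup\operatorname{spec}(gV-H_0)\ge0$.

Let $\psi_t(k)$ be the partition function (2.2) of length $t$, restricted to $X_t=k$. Then $c(t)=\langle\psi_t(0)^n\rangle$ is a diagonal element of the irreducible positive semigroup $e^{t(gV-H_0)}$. It has growth rate $\omega$ and is at most $e^{\omega t}$.

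The function $y(t)=\langle Z(t)^n\rangle$ satisfies $y\ge c$. By (3.1) and Hölder's inequality,

$$y'=gb_n\langle\psi_t(0)^2Z(t)^{n-2}\rangle\le gb_n\,c^{2/n}y^{1-2/n}.$$

Integration shows that $y$ also has growth rate $\omega$. Since $\delta_0^{\otimes n}$ is symmetric, $\omega$ can be computed on symmetric functions.

### B. Reduction to the spectators

We use the Birman–Schwinger principle in the form familiar from zero-range interactions [15]. Put $m=n-2$. For symmetric $\Psi\in L^2(\rho^n)$, let $J\Psi$ be its integral over two of the variables. Then $V=b_nJ^*J$, and $J^*\chi$ is the average of $\chi$ over the $b_n$ ways of omitting two variables.

For $s>0$ define

$$B_n(s)=b_nJ(s+H_0)^{-1}J^*\ge0,\qquad\lambda_n(s)=\|B_n(s)\|.$$

The inequality $\gamma_n>s$ holds exactly when $g(\Psi,V\Psi)>(\Psi,(s+H_0)\Psi)$ for some $\Psi$. This is equivalent to $g\lambda_n(s)>1$. As $\lambda_n$ is continuous and nonincreasing,

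$$1/g_n=\lambda_n(0+),\qquad\lambda_n(\gamma_n)=1/g\quad(g>g_n).\tag{4.1}$$

The pair omitted by $J^*$ shares two, one or no indices with the pair integrated by $J$. Writing $T=s+x_1+\dots+x_m$, we get

$$B_n(s)=G(T)+K,\qquad K=2\sum_iK_i+\sum_{i<j}K_{ij}.\tag{4.2}$$

The exchange operators are

$$(K_i\chi)(x)=\int\rho(dx')\,U(T+x')\,\chi(x_i\to x'),$$

$$(K_{ij}\chi)(x)=\iint\frac{\rho(dx')\rho(dx'')}{T+x'+x''}\,\chi(x_i\to x',\,x_j\to x'').$$

Three facts will be used repeatedly.

1. For $d>1$, the inequality $(J^*\chi)^2\le J^*(\chi^2)$ gives $B_n(s)\le b_nG(0)$. By monotone convergence, $B_n(0)$ is bounded and has norm $\lambda_n(0+)$.
2. The operator (4.2) has the same norm on all of $L^2(\rho^m)$ as on symmetric functions. Indeed, replacing $\chi\ge0$ by its root mean square over permutations preserves the norm. By the Cauchy–Schwarz inequality, it does not decrease $(\chi,B_n\chi)$.
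3. *Schur's test.* If $Q$ has a symmetric nonnegative kernel and $f>0$, then $Q\le(Qf)/f$ as quadratic forms. The right side is a multiplication operator.

## V. $\langle Z^3\rangle$

Here $m=1$ and $B_3(0)=G(0)-D(x)+K$. Thus $g_3=g_2$ if and only if $K\le D$ at $s=0$.

### A. Scale invariant problem

Replace $\rho$ by $\rho_0(dx)=x^{-\alpha}dx/\Gamma(1-\alpha)$. Then $D$ becomes $D_0(x)=\Gamma(2\alpha)x^\epsilon/\epsilon$, and $K$ becomes the operator $K^0$ with kernel $2\Gamma(\alpha)(x+x')^{-\alpha}$. For $f(x)=x^{-\sigma}$ with $\sigma=1-3\alpha/2$, a beta integral gives

$$K^0f=\frac{2\Gamma(\alpha/2)^2}{\Gamma(1-\alpha)}\,x^{\epsilon-\sigma}=\Lambda(d)\,D_0f.\tag{5.1}$$

The function $\Lambda$ tends to $0$ as $d\downarrow1$ and to $\infty$ as $d\uparrow2$. With $\digamma=\Gamma'/\Gamma$, which is increasing,

$$\frac{\partial\ln\Lambda}{\partial\alpha}=-\frac2\epsilon-\frac1\alpha+\digamma(1+\tfrac\alpha2)+\digamma(1-\alpha)-2\digamma(1+2\alpha)<0 .$$

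So $\Lambda$ increases with $d$, and $d_*$ is unique.

### B. Binding for $d>d_*$

Take $\chi=f\mathbf 1_{[1,R]}$. Since $\epsilon-2\sigma-\alpha=-1$, the form $(\chi,D_0\chi)$ is proportional to $\ln R$. In the variable $\ln x$, the form $(\chi,K^0\chi)$ is the integral of an integrable convolution kernel over $[0,\ln R]^2$. By (5.1), the ratio of the two forms tends to $\Lambda>1$ as $R\to\infty$. Fix $R$ so that the ratio exceeds $1$.

Now use $\chi(x/\delta)$ in the actual model. By (3.3) and (3.5), the rescaled $\rho$, $U$ and $D$ converge on compact subsets of $(0,\infty)$ to their scale invariant versions as $\delta\to0$. Both forms scale as $\delta^{3d/2-1}$. Hence $K\le D$ fails for small $\delta$, and $g_3<g_2$.

### C. Absence of binding for $d\le d_*$

A scaling argument cannot exclude a bound state at the cutoff scale, so we need an exact comparison. For the standard chain, $\rho(dx)=e^{-x}\rho_0(dx)$. At $s=0$,

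$$Kf(x)=2\iint\frac{x'^{-\sigma}\rho(dx')\rho(dx'')}{x+S},\qquad D(x)=\iint\frac{x\,\rho(dx')\rho(dx'')}{S(x+S)},$$

where $S=x'+x''$. Integrate first at fixed $S$. Then $Kf/K^0f$ and $D/D_0$ are the averages of $e^{-S}$ under the probability densities proportional to

$$\frac{S^{\epsilon-\sigma}}{x+S}\qquad\text{and}\qquad\frac{S^{\epsilon-1}}{x+S},$$

respectively. The first density is the second tilted by the increasing function $S^{1-\sigma}$. Since $e^{-S}$ decreases, Chebyshev's covariance inequality gives $Kf/K^0f\le D/D_0$.

With (5.1), this says $Kf\le\Lambda Df$. Schur's test gives $K\le\Lambda D$, so $g_3=g_2$ when $\Lambda\le1$.

The kernel of $K$ decreases with $s$, while $D$ increases. Therefore $\lambda_3(s)\le G(0)-(1-\Lambda)D(s)$. By (3.7) and (4.1),

$$(1-\Lambda)D(\gamma_3)\le D(\gamma_2)\le D(\gamma_3).$$

For $\Lambda<1$ this gives $\gamma_3\asymp\gamma_2$, which completes the proof of (B).

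## VI. HIGHER MOMENTS

### A. Size of the exchange term

Although $K$ contains of order $m^2$ terms, its size is only of order $m$. Appendix A proves the following bound.

*Exchange bound.* For $s\ge0$ there is a function $\Phi$ with $K\le\Phi$ and the following property. Whenever $0\le\eta\le1/4$ and $U(y)\le ay^{(\eta-1)/2}$ for all $y>0$,

$$\Phi(x)\le a^2(2m+C_0\sqrt m)\,T^\eta ,\tag{6.1}$$

where $C_0$ is an absolute constant.

The choice $(\eta,a^2)=(0,\Theta)$ is always allowed, and gives the upper bound in (2.4).

For $\epsilon\le1/4$ we may also take $(\eta,a)=(\epsilon,\Gamma(\alpha))$. Put

$$M_n=(1+t_0)^\epsilon\,\Gamma(\alpha)^2(2m+C_0\sqrt m)\le2\pi n(1+C\epsilon)+C\sqrt n .\tag{6.2}$$

Combining the two choices with (3.4),

$$K\le M_n(1+t_0)^{-\epsilon}\min(T,1)^\epsilon .\tag{6.3}$$

### B. Critical points

Let $0<\epsilon\le1/4$. If $\epsilon M_n\le1$, then (3.6) and (6.3) give $K\le\epsilon M_nD(T)$. Hence

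$$\lambda_n(s)\le G(0)-(1-\epsilon M_n)D(s),\tag{6.4}$$

and $g_n=g_2$. If $\epsilon M_n>1$, the same two inequalities give $\lambda_n(0)\le G(0)+M_n-1/\epsilon$. In both cases,

$$1/g_n\le1/g_2+\max\{M_n-1/\epsilon,\,0\}.\tag{6.5}$$

For a bound in the other direction, valid for all $1<d<2$, take the normalized function

$$\varphi_s(x)=[-U'(s)]^{-1/2}(s+x)^{-1}.$$

Let $p=(\int\varphi_s\,d\rho)^2$ and $\bar x=\int x\varphi_s^2\,d\rho$. Direct calculation and the arithmetic–geometric mean inequality give

$$\bar x=\frac p{U(s)}-s\le\frac{p^2}{4sU(s)^2}.$$

The state $\varphi_s^{\otimes n}$ has interaction $b_np^2$ and kinetic energy $n\bar x$. Thus $1/g_n\ge2(n-1)sU(s)^2$ for every $s$. This is the lower bound in (2.4). It also shows that $n_c=\max\{n:g_n=g_2\}$ is finite.

By (6.2), $\epsilon M_n\le1$ for $n\le1/(2\pi\epsilon)-C/\sqrt\epsilon$. By (3.4), $2(n-1)\Theta>G(0)$ for $n\ge1/(2\pi\epsilon)+C\ln(1/\epsilon)$. This proves (2.5).

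Finally, we have shown that

$$\max\{G(0),\,2(n-1)\Theta\}\le1/g_n\le\max\{1/\epsilon,\,M_n\}+C .$$

Since $\sqrt n\le\sqrt\epsilon\,\max\{n,1/\epsilon\}$, Eq. (2.6) follows.

### C. Length scales below $n_c$

Put $w=\gamma_2/\gamma_n\le1$, so that $A_n=\int_w^1y^{\epsilon-1}dy$. Under the hypothesis of (C), $n\epsilon\le1$. With a suitable $C$, Eq. (6.2) then gives $M_n\le2\pi n+C\sqrt n$ and $\epsilon M_n<1$.

*Upper bound.* For $\epsilon>0$, Eq. (6.4) at $s=\gamma_n$ gives

$$(1-\epsilon M_n)D(\gamma_n)\le D(\gamma_2).$$

For $\epsilon=0$, Eq. (6.3) gives $G(\gamma_2)\le G(\gamma_n)+M_n$. In both cases $\gamma_n\to0$ as $g\downarrow g_2$, and (3.5) yields $\limsup A_n\le M_n$.

*Lower bound.* Since $A_n\ge0$, we may assume $m\ge2$. Test (4.2) on $\chi=\varphi_s^{\otimes m}$, and put $\bar T=s+m\bar x$. By (3.2) and (3.3),

$$\bar T/s\to\tau=1+m(1-\alpha)/\alpha\qquad(s\to0).$$

Since $G$ is convex, $(\chi,G(T)\chi)\ge G(\bar T)$. We discard the nonnegative contributions of the $K_i$.

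In $(\chi,K_{ij}\chi)$, apply Jensen's inequality to the $m-2$ unchanged variables. For the four remaining variables $y_1,\dots,y_4$, use

$$\frac1{\bar T+\sum y_l}\ge\frac1{\bar T}\prod_l\frac{\bar T}{\bar T+y_l},\qquad\int\frac{\bar T\,\rho(dy)}{(s+y)(\bar T+y)}\ge U(s)-U(\bar T).$$

The result is

$$\lambda_n(s)\ge G(\bar T)+\binom m2\frac{[U(s)-U(\bar T)]^4}{U'(s)^2\,\bar T}=G(\bar T)+[\kappa_m+o(1)]s^\epsilon,\tag{6.6}$$

where

$$\kappa_m=\binom m2\frac{\Gamma(\alpha)^2(1-\tau^{-\alpha})^4}{\alpha^2\tau}.$$

Now $\alpha^2\tau\le(m+1)/4$ and $\Gamma(\alpha)^2\ge\pi$. Also $\tau^{-\alpha}\le m^{(\epsilon-1)/2}\le C/\sqrt m$, because $m\epsilon\le1$. Hence $\kappa_m\ge2\pi m-C\sqrt m$.

At $s=\gamma_n$, the left side of (6.6) equals $G(\gamma_2)$. Equation (3.5) then gives

$$\liminf A_n\ge\frac{\kappa_m}{\Gamma(1-\epsilon)}-\int_1^\tau y^{\epsilon-1}dy\ge2\pi n-C\sqrt n .$$

In the last step we used $\Gamma(1-\epsilon)=1+O(1/n)$ and $\tau^\epsilon\ln\tau\le C\ln n$. This proves (C).

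### D. New criticality above $n_c$

In this subsection, constants may depend on $n$ and on the chain. Appendix B proves the following statement.

*Bounded optimizers.* Suppose $d>1$, $n\ge3$ and $g_n<g_{n-1}$. There are $s_0\in(0,1]$ and $C$ such that, for each $s\in[0,s_0]$, some sequence of nonnegative symmetric unit vectors $\chi$ satisfies

$$\|\chi\|_\infty\le C,\qquad\|[B_n(s)-\lambda_n(s)]\chi\|\to0.\tag{6.7}$$

Assume $g_n<g_{n-1}$, and write $H_0=x_1+\dots+x_n$. By the definition of $B_n$,

$$(\chi,[B_n(0)-B_n(s)]\chi)=b_n\int\frac{s\,(J^*\chi)^2}{H_0(H_0+s)}\,d\rho^n.\tag{6.8}$$

Inserting the sequence (6.7) for $s=0$ gives

$$\lambda_n(0)-\lambda_n(s)\le CI_n(s),\qquad I_n(s)=\int\frac{s\,d\rho^n}{H_0(H_0+s)}.\tag{6.9}$$

By (3.3), $\rho^n(H_0\le y)\asymp y^{nd/2}$ for $y\le1$. So $I_n(s)$ is of order $s^{nd/2-1}$, $s\ln(1/s)$ or $s$, according as $nd<4$, $nd=4$ or $nd>4$.

Since $V\le b_n$, we have $\gamma_n\le b_n(g-g_n)$. By (4.1) and (6.9), we also have $g-g_n\le CI_n(\gamma_n)$. For $n\ge4$ these two bounds prove (2.9).

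For $n=3$ we need the reverse of (6.9). Take the sequence (6.7) for the given $s$, and replace $\chi$ by $\chi'=B_3(s)\chi/\|B_3(s)\chi\|$. This is again an optimizing sequence for $B_3(s)$. Because $\chi$ is a nonnegative, bounded unit vector and $\rho$ is a probability measure,

$$\chi'(x)\ge\frac2{\lambda_3(0)}\int U(2+x')\chi(x')\,\rho(dx')\ge c>0\qquad(x\le1).$$

Restricting (6.8) to $[0,1]^3$ gives $\lambda_3(0)-\lambda_3(s)\ge cI_3(s)$. Thus (2.9) holds whenever $g_n<g_{n-1}$.

It remains to show that $g_n<g_{n-1}$ implies $g_{n+1}<g_n$. Take the sequence (6.7) for a small $s>0$, and test $B_{n+1}(0)$ on

$$\chi(x_1,\dots,x_m)\,\mathbf 1_{[0,s]}(x_{m+1})\big/\sqrt{\rho[0,s]} .$$

This is allowed by fact 2 of Sec. IV. The terms that do not integrate $x_{m+1}$ add up to $B_n(x_{m+1})$, and contribute at least $(\chi,B_n(s)\chi)$. The term $2K_{m+1}$ contributes at least

$$2\rho[0,s]\int\chi^2\,U(2+x_1+\dots+x_m)\,d\rho^m\ge cs^{d/2},$$

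again because $\chi$ is a bounded unit vector. All other terms are nonnegative. Hence

$$\lambda_{n+1}(0)\ge\lambda_n(0)-CI_n(s)+cs^{d/2}.$$

For $n\ge3$ and $1<d<2$, we have $I_n(s)=o(s^{d/2})$. So $g_{n+1}<g_n$. Induction from $n=n_c+1$ proves (2.3) and (D), and completes the proof of (A).

### E. Weak disorder

Appendix C shows that $\sup_N\langle Z(N)^n\rangle<\infty$ for $g<g_n$. For $g<g_2$, the martingale $Z(N)$ therefore converges in $L^2$, and

$$\langle Z_\infty^n\rangle=\sup_N\langle Z(N)^n\rangle .$$

This is finite for $g<g_n$ and infinite for $g>g_n$.

Suppose $2\pi ng\le1-C\sqrt\epsilon$. If $n\le n_c$, then $g<g_2=g_n$. If $n>n_c$, then $g<g_n$ by (2.5) and (2.6). Conversely, $2\pi ng\ge1+C\sqrt\epsilon$ implies $g>g_n$ by (2.6). Rounding to integers costs a relative error $O(g)=O(\epsilon)$. This proves (E).

## VII. SUMMARY AND DISCUSSION

The moments of the random interaction model fall into two groups. The first $n_c\sim1/(2\pi\epsilon)$ share a critical point. Each later moment has a separate critical point, with an exponent that stays bounded as $\epsilon\to0$. By (2.10), the order of the highest finite moment of $Z_\infty$ does not fall to $2$ as $g\uparrow g_2$ when $\epsilon$ is small. It stays near $1/(2\pi\epsilon)$.

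These results have a simple reading in terms of the flow of Ref. [1]. On the strong disorder side, its solution is

$$r(L)=\frac\epsilon{1-(L/\xi_2)^{2\epsilon}} .$$

Equation (2.8) says that $r(\xi_n)\approx1/(2\pi n)$. The $n$ replicas thus bind when the running coupling reaches $1/(2\pi n)$, well before it diverges. Once this value lies below the fixed point $r^*=\epsilon$, the fixed point no longer governs the $n$th moment.

A $q$-chain multicritical contact involves a relative coordinate of dimension $(q-1)d$. With the corresponding regularization, the results apply after replacing $d$ by $(q-1)d$.

Several questions remain. We have not treated $\bar v_0\ne0$ or the quenched free energy. For $n\le n_c$, the exponent is established only in the ranges stated in (B) and (C). For small $\epsilon$ this leaves a window of width $O(\epsilon^{-1/2})$ below $n_c$. We do not know the true order of the error in (2.8), or the analogues of $d_*$ for $n\ge4$.

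## APPENDIX A: THE EXCHANGE BOUND

Weighted Schur tests are a standard tool for zero-range systems [15,16]. The weights below are modeled on the mean field state $\varphi_s^{\otimes m}$, which is why they give the sharp leading constant. In this appendix $C$ is absolute.

Put $w_i=x_i/T+1/m$. Then

$$\sum_iw_i\le2,\qquad\sum_{i<j}w_iw_j\le2.\tag{A1}$$

Apply Schur's test to $K_i$ with $f=T^{-1/3}/w_i$, and to $K_{ij}$ with $f=T^{-1/3}/(w_iw_j)$. This gives

$$K\le\Phi=2\sum_iw_iF_i+\sum_{i<j}w_iw_jF_{ij},$$

where

$$F_i=\int\rho(dx')\Big(\frac T{T'}\Big)^{1/3}\frac{U(T+x')}{w'},$$

$$F_{ij}=\iint\rho(dx')\rho(dx'')\Big(\frac T{T'}\Big)^{1/3}\frac1{w'w''(T+S')}.$$

In $F_i$ we set $Y=T-x_i$ and $T'=Y+x'$. In $F_{ij}$ we set $Y=T-x_i-x_j$, $S'=x'+x''$ and $T'=Y+S'$. In both, $w'=x'/T'+1/m$, and $w''$ is defined likewise. The function $\Phi$ does not depend on $\eta$ or $a$.

We use the elementary bounds

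$$\rho[0,y]\le2yU(y)\le2ay^{(1+\eta)/2},\qquad U(y/m)\le a\sqrt m\,y^{(\eta-1)/2},\qquad\frac1{w'}\le\frac{T'}{x'+Y/m}.\tag{A2}$$

*The part of $F_{ij}$ with $S'\le Y$.* Here $(T/T')^{1/3}/(T+S')\le1/Y$ and $T'^2\le Y^2+3YS'$. By (A2), this part is at most

$$\iint_{S'\le Y}\frac{(Y+3S')\,\rho(dx')\rho(dx'')}{(x'+Y/m)(x''+Y/m)}\le YU(Y/m)^2+6U(Y/m)\,\rho[0,Y].$$

The right side is at most $a^2(m+12\sqrt m)T^\eta$.

*The part of $F_{ij}$ with $S'>Y$.* At the cost of a factor $2$, assume $x'\ge x''$. Then $x'\le T'\le4x'$, so $w'\ge1/4$ and $1/w''\le4x'/(x''+4x'/m)$. Integrating over $x''$ bounds this part by

$$32\int\rho(dx')\Big(\frac T{x'}\Big)^{1/3}\frac{x'\,U(4x'/m)}{T+x'}\le Ca^2\sqrt m\,T^\eta\sum_{k\in\mathbb Z}\frac{2^{k(2/3+\eta)}}{1+2^k}.$$

Here we applied (A2) on each shell $2^kT<x'\le2^{k+1}T$. The sum is bounded uniformly for $0\le\eta\le1/4$.

*The part of $F_i$ with $x'\le Y$.* This is at most

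$$(T/Y)^{1/3}U(T)\,2YU(Y/m)\le2a^2\sqrt m\,T^\eta\,(Y/T)^{1/6+\eta/2}\le2a^2\sqrt m\,T^\eta .$$

*The part of $F_i$ with $x'>Y$.* Here $w'\ge1/2$. The same shells give the bound

$$Ca^2T^\eta\sum_{k\in\mathbb Z}2^{k(1/6+\eta/2)}(1+2^k)^{(\eta-1)/2}\le Ca^2T^\eta .$$

Altogether, $F_{ij}\le a^2(m+C\sqrt m)T^\eta$ and $F_i\le Ca^2\sqrt m\,T^\eta$. With (A1), this proves (6.1).

## APPENDIX B: BOUNDED OPTIMIZERS

Let $d>1$. We separate connected from disconnected terms, as in the classical many-body resolvent equations [17]. Along the way we prove, by induction on $n$, the statement

$$\mathsf P(n):\quad\text{for each }\lambda>\lambda_n(0),\qquad\sup_k\lambda^{-k}\|B_n(0)^k\|_{\infty\to\infty}<\infty .$$

It is trivial for $n=2$, where $B_2(0)$ is a number. Assume $\mathsf P(n-1)$, fix $\lambda'>\lambda_{n-1}(0)$, and write $B=B_n(s)$.

Expand $B^k$ using (4.2), and split it as $B^k=Q_{\rm c}+Q_{\rm d}$. The part $Q_{\rm c}$ contains the products in which every variable is integrated at least once.

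*The disconnected part.* The terms of $B$ that do not integrate $x_i$ sum to $B_{n-1}(s+x_i)$, acting on the other variables. So the kernel of $Q_{\rm d}$ is dominated by a sum of $m$ copies of $B_{n-1}(0)^k$. By $\mathsf P(n-1)$ and Riesz–Thorin interpolation, we can fix $k$, independently of $s$, such that

$$\|Q_{\rm d}\|_{p\to p}\le\lambda'^k/2\qquad(2\le p\le\infty).\tag{B1}$$

*The connected part.* Let $\mathsf k$ be the one-variable operator with kernel $(x+x')^{-1/2}$. In the sense of kernels,

$$K_i\le\sqrt\Theta\,\mathsf k_i,\qquad K_{ij}\le\mathsf k_i\mathsf k_j,\qquad G(T)\le G(0).$$

Fix $1<r<d$. By (3.3), $\sup_x\int(x+x')^{-r/2}\rho(dx')<\infty$. Young's inequality for integral operators shows that $\mathsf k$ maps $L^p(\rho)$ to $L^q(\rho)$ whenever

$$0\le1/p-1/q\le1-1/r.\tag{B2}$$

Each product in $Q_{\rm c}$ is dominated by a constant times $\prod_i\mathsf k_i^{\,j_i}$, with every $j_i\ge1$. By Minkowski's integral inequality, $Q_{\rm c}$ maps $L^p(\rho^m)$ to $L^q(\rho^m)$ under (B2), uniformly in $s$.

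*Bootstrap.* Let $\lambda\ge\lambda'$ and $\lambda>\lambda_n(s)$. Put $f=(\lambda^k-B^k)^{-1}1$. This function is symmetric, lies in $L^2$, and is at least $\lambda^{-k}$. It satisfies

$$f=(\lambda^k-Q_{\rm d})^{-1}(1+Q_{\rm c}f).$$

Finitely many applications of (B1) and (B2), starting from $p=2$, give

$$\|f\|_\infty\le C(1+\|f\|_2),\tag{B3}$$

with $C$ independent of $s$ and $\lambda$.

First take $s=0$ and $\lambda'=\lambda>\lambda_n(0)$. Then $f$ is bounded above and below by positive constants, and $B^kf\le\lambda^kf$. This proves $\mathsf P(n)$.

Now suppose $g_n<g_{n-1}$. Choose $s_0$ and $\lambda'$ with $\lambda_{n-1}(0)<\lambda'<\lambda_n(s_0)$. Fix $s\le s_0$, and let $\lambda\downarrow\lambda_n(s)$. Since $B^kf=\lambda^kf-1$, Schur's test gives

$$\lambda_n(s)^k\le\lambda^k-1/\|f\|_\infty .$$

Hence $\|f\|_\infty\to\infty$, and by (B3) also $\|f\|_2\to\infty$. The vectors $\chi=f/\|f\|_2$ are then eventually bounded by $2C$, and $\|(\lambda^k-B^k)\chi\|\to0$. Since $B\ge0$ on symmetric functions, the spectral theorem gives (6.7).

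## APPENDIX C: BOUNDEDNESS OF $\langle Z^n\rangle$ FOR $g<g_n$

We correct the moment by a two-replica Green function. Carmona and Hu [18] used this device for polymers in a random medium.

Let $p_t(k)$ be the probability of being at $0$ at time $t$, starting from $k$. By monotone coupling, $p_t(k)$ is nonincreasing in $k$, so $p_t(k)\le u(t)$. It tends to $0$ as $k\to\infty$, since otherwise $u$ would stay bounded away from $0$ at all later times.

Put $R(k,l)=\int_0^\infty p_t(k)p_t(l)\,dt$. Then $R(k,l)\le R(k,0)\le G(0)$. By dominated convergence, $R(k,0)\to0$ as $k\to\infty$.

Since $g<g_n\le g_2$, we may define

$$a=\frac{1+g}{1-gG(0)},\qquad F(k_1,\dots,k_n)=1+a\sum_{i<j}R(k_i,k_j).$$

By the Markov property, $F(X_t)+a\int_0^tV$ is a martingale for the free replicas. Therefore

$$\langle Z(N)^n\rangle\le E\big[e^{g\int_0^NV}F(X_N)\big]=F(0)+\int_0^NE\big[e^{g\int_0^tV}\,V(X_t)\,(gF(X_t)-a)\big]dt .$$

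By symmetry we may replace $V(X_t)$ by $b_n\mathbf 1_{X^1_t=X^2_t=0}$. When $k_1=k_2=0$, the choice of $a$ gives

$$gF-a\le-1+C\sum_{i\ge3}R(k_i,0).$$

For $n=2$ the integrand is negative, and we are done.

For $n\ge3$, choose $\ell$ such that $C(n-2)R(k,0)\le1/2$ for $k>\ell$. Put $Z_\ell(t)=\sum_{k\le\ell}\psi_t(k)$. Undoing the replica average bounds the integrand by

$$b_n\big\langle\psi_t(0)^2Z^{n-3}\,(-\tfrac12Z+C'Z_\ell)\big\rangle\le C''\langle Z_\ell^n\rangle .$$

The last step holds because the bracket is positive only when $Z<2C'Z_\ell$, and because $\psi_t(0)\le Z_\ell$.

Let $v$ be the indicator of $\{0,\dots,\ell\}^n$. Since $H_0-g_nV\ge0$, we have $H_0-gV\ge(1-g/g_n)H_0$. Thus

$$\int_0^\infty\langle Z_\ell(t)^n\rangle\,dt\le(v,(H_0-gV)^{-1}v)\le\frac{(v,H_0^{-1}v)}{1-g/g_n}.$$

The right side is finite, because $\int u^n\,dt<\infty$ makes the free $n$-replica chain transient. Hence $\langle Z(N)^n\rangle$ is bounded in $N$.

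## REFERENCES

[1] S. Mukherji and S. M. Bhattacharjee, Phys. Rev. E **48**, 3483 (1993), arXiv:cond-mat/9311028; S. M. Bhattacharjee and S. Mukherji, Phys. Rev. Lett. **70**, 49 (1993).

[2] B. Derrida, V. Hakim and J. Vannimenus, J. Stat. Phys. **66**, 1189 (1992).

[3] G. Giacomin, H. Lacoin and F. L. Toninelli, Comm. Pure Appl. Math. **63**, 233 (2010); Q. Berger and H. Lacoin, J. Inst. Math. Jussieu **17**, 305 (2018).

[4] K. S. Alexander, Commun. Math. Phys. **279**, 117 (2008); F. L. Toninelli, Commun. Math. Phys. **280**, 389 (2008); H. Lacoin, Electron. Commun. Probab. **15**, 418 (2010).

[5] F. Caravenna, R. Sun and N. Zygouras, Ann. Appl. Probab. **27**, 3050 (2017).

[6] R. Wei and J. Yu, *The critical disordered pinning measure*, arXiv:2402.17642.

[7] S. M. Bhattacharjee and S. Mukherji, Phys. Rev. E **52**, 4860 (1995).

[8] V. Efimov, Phys. Lett. B **33**, 563 (1970).

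[9] E. Nielsen, D. V. Fedorov, A. S. Jensen and E. Garrido, Phys. Rep. **347**, 373 (2001).

[10] J. Maji, S. M. Bhattacharjee, F. Seno and A. Trovato, New J. Phys. **12**, 083057 (2010).

[11] S. G. Rajeev, arXiv:hep-th/9905120; H.-W. Hammer and D. T. Son, Phys. Rev. Lett. **93**, 250408 (2004).

[12] Y. Gu, J. Quastel and L.-C. Tsai, Probab. Math. Phys. **2**, 179 (2021).

[13] S. Ganguly and K. Nam, *Sharp moment and upper tail asymptotics for the critical 2d Stochastic Heat Flow*, arXiv:2507.22029.

[14] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Sec. 1.7.

[15] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957); R. A. Minlos and L. D. Faddeev, Sov. Phys. JETP **14**, 1315 (1962); G. F. Dell'Antonio, R. Figari and A. Teta, Ann. Inst. H. Poincaré Phys. Théor. **60**, 253 (1994).

[16] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).

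[17] S. Weinberg, Phys. Rev. **133**, B232 (1964).

[18] P. Carmona and Y. Hu, ALEA Lat. Am. J. Probab. Math. Stat. **2**, 217 (2006).
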